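# A Fast Bregman Splitting Algorithm for Distributed Optimization over Stochastic and Time-Varying Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimization of a sum of closed convex functions held by agents whose communication links change from round to round. For i.i.d. networks, Xu, Zhu, Soh and Xie proved an ergodic $O(1/k)$ rate for the squared residual of their D-FBBS algorithm under strong convexity. We give a modified algorithm that only requires a saddle point to exist. It converges almost surely, and its last iterate has squared KKT residual $o(1/k^2)$ and objective error $o(1/k)$, almost surely and in expectation. An iteration costs one proximal step and one communication round. The root mean square residual is at most $11KD/(k+1)$, where $D$ measures the initial distance to a saddle point and $K$ depends only on the network. For i.i.d. networks $K=\sqrt{2\nu/\mu}$, where $\mu$ is the mean spectral gap and $\nu$ is a second-moment parameter. For arbitrary time-varying networks that contract the squared disagreement by $1-\delta$, we have $K=4/\delta$. A lower bound shows that both values are optimal, up to an absolute constant, among span-based proximal methods.

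## I. Introduction

Sensor fusion, resource allocation and distributed learning all ask a group of agents to minimize a sum of private costs without a coordinator. These costs often contain constraints or nonsmooth penalties, and the links between agents are often unreliable. It is therefore desirable to have a method that tolerates both and whose current estimates are provably close to optimal.

One line of research combines subgradients with consensus [2]. For Lipschitz convex costs, the number of rounds needed for objective accuracy $\epsilon$ is of order $\sqrt\chi/\epsilon$ on fixed networks [3] and $\chi/\epsilon$ on time-varying ones [4], where $\chi$ is the condition number of the network. The guarantee of [4] concerns an average over both time and agents.

A second line uses duality and operator splitting, and allows extended-valued costs. On random networks, methods with variables on the links converge almost surely [5] and have ergodic $O(1/k)$ rates [6]. Xu, Zhu, Soh and Xie [1] introduced the node-based Distributed Forward-Backward Bregman Splitting (D-FBBS) algorithm. Its squared fixed point residual is $o(1/k)$ on fixed networks [1, Thm. 5]. On i.i.d. networks it is $O(1/k)$ in the ergodic sense, provided the costs are strongly convex and the proximal parameter is large enough [1, Thm. 7]. They asked for a stronger result on stochastic networks that contains fixed networks as a special case.

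In this paper we give such a result for a modification of D-FBBS, called Fast D-FBBS. Theorem 4 removes strong convexity and the restriction on the proximal parameter, and replaces the ergodic $O(1/k)$ rate by a last-iterate $o(1/k^2)$ rate. It also covers networks that are not i.i.d. Theorem 7 shows that its dependence on the network is optimal. To our knowledge, these are the first last-iterate KKT bounds of this order for general convex costs under either of our two network models. Averaging alone does not give such bounds: the ergodic KKT residual of ADMM can be of order $k^{-1/2}$ [8].

Four earlier results are closest to ours.

- Pu, Tam and Timms [11] obtain $o(1/k^2)$ squared residuals on *fixed* networks, using the fast Krasnosel'skiĭ–Mann method [10].
- Tran-Dinh and Luo [12] obtain that order for cocoercive equations when one coordinate block is sampled per iteration with known probabilities. Identifying blocks with links requires storage per link, and does not cover general random weight matrices or arbitrary time variation.
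- Van Elst et al. [7] give a node-based method for single-link gossip. They prove almost sure convergence for convex costs, and a linear rate for piecewise linear-quadratic ones.
- Kovalev et al. [4] treat arbitrary time variation. We recover their communication order at the agents' own last iterates, extend it to non-Lipschitz costs and KKT residuals, and improve its network factor on i.i.d. networks. We use proximal steps, whereas [4] uses subgradients and also optimizes their number.

*Notation:* There are $m\ge2$ agents, and $m\times m$ matrices act on $\mathbb R^{md}$ through the Kronecker product with $I_d$. We put $J=\mathbf 1\mathbf 1^T/m$ and $P=I-J$. The range of $J$ is the consensus space $\mathcal C$. We write $\|x\|_G^2=\langle Gx,x\rangle$, and $G^\dagger$ for the pseudoinverse. The symbol $\mathbb E_k$ denotes expectation conditional on the history $\mathcal F_k$ before round $k$.

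## II. Preliminaries

### A. Subdifferential and Proximity Operator

For a proper closed convex $f$, the operator $\partial f$ is monotone and has a closed graph. The map $\mathrm{prox}_{\gamma f}=(I+\gamma\partial f)^{-1}$ is nonexpansive [20].

### B. Extrapolation and Averaging

Let $t_k=(k-1)/2$ and $\mathcal A_k[a]=\frac{2}{k(k+1)}\sum_{j=1}^k j\,a_j$. Telescoping $j(j+1)b_j$ shows that

$$a_j=b_j+t_j(b_j-b_{j-1})\ \ \text{for all } j\ge1\quad\Longrightarrow\quad b_k=\mathcal A_k[a].\tag{1}$$

Every quadratic form $\Phi$, definite or not, satisfies

$$\Phi\big(b+t(b-b')\big)=(1+t)\Phi(b)-t\Phi(b')+t(1+t)\Phi(b-b').\tag{2}$$

### C. Martingales

We use three standard facts.

- **(M1)** If $V_k,b_k\ge0$ are adapted, $V_1$ is constant and $\mathbb E_kV_{k+1}\le V_k-b_k$, then $V_k$ converges almost surely and $\sum_k\mathbb Eb_k\le V_1$ [21].
- **(M2)** An $L^2$-bounded martingale $M_k$ converges almost surely, and $\mathbb E\sup_k\|M_k\|^2<\infty$ (Doob).
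- **(M3)** Real martingale differences $\eta_k$ satisfy $\mathbb E\max_{l\le n}|\sum_{k\le l}\eta_k|\le C\,\mathbb E(\sum_{k\le n}\eta_k^2)^{1/2}$ with an absolute constant $C$ [22].

## III. Problem Statement and Assumptions

### A. Network Model

Round $k$ uses a weight matrix $W_k$ whose $(i,j)$ entry, $i\neq j$, vanishes unless agent $i$ hears from agent $j$. Put $L_k=I-W_k$. We consider two alternative models.

**Assumption 1 (stochastic network).** The $W_k$ are identically distributed, and $W_k$ is independent of $\mathcal F_k$. They are symmetric, with $W_k\mathbf 1=\mathbf 1$ and $0\preceq W_k\preceq I$. For some $\mu>0$ and $\nu\ge1$, the mean $\bar L=\mathbb EL_k$ satisfies

$$\bar L\succeq\mu P,\qquad \mathbb E[L_k\bar L^\dagger L_k]\preceq\nu\bar L.$$

*Remark 1.* The last inequality always holds with $\nu=1/\mu$, because $L_k\bar L^\dagger L_k\preceq L_k^2/\mu\preceq L_k/\mu$. Hence Assumption 1 covers every network allowed in [1, Thm. 7]. If $L_k\preceq c\bar L$ almost surely, then $\nu=c$ is admissible, since $G=(\bar L^\dagger)^{1/2}L_k(\bar L^\dagger)^{1/2}$ satisfies $G^2\preceq cG$. In particular, $\nu=1$ for a fixed network.

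**Assumption 2 (time-varying network).** We have $W_kJ=JW_k=J$ and $\|W_k\|\le1$, and for some $\delta\in(0,1]$,

$$\mathbb E_k[W_k^TPW_k]\preceq(1-\delta)P.$$

This allows nonsymmetric, deterministic and history-dependent matrices, including the model of [4] with $\delta=1/\chi$. If only products of $b$ consecutive matrices contract, one uses these products as the $W_k$, at $b$ rounds per iteration.

### B. Distributed Optimization Problem

The agents minimize $F(\omega)=\sum_if_i(\omega)$ over $\omega\in\mathbb R^d$. Equivalently, they minimize $f(x)=\sum_if_i(x_i)$ over $x\in\mathcal C$. The dual problem minimizes the conjugate of $f$ over $\mathcal C^\perp$. The saddle points form the set

$$\mathcal S=\{(x^\star,y^\star):\ Px^\star=0,\ Jy^\star=0,\ y^\star\in\partial f(x^\star)\},$$

and each of them solves both problems [1, Prop. 1].

**Assumption 3.** Each $f_i$ is proper, closed and convex, and $\mathcal S\ne\emptyset$.

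For a pair with $g\in\partial f(x)$, the quantities $\|Px\|$ and $\|Jg\|$ thus measure the violation of the KKT conditions.

## IV. A Fast Distributed Bregman Splitting Algorithm

### A. Review of Some Basic Techniques

On a fixed network, and with a scaled dual variable $u$, D-FBBS reads, up to initialization,

$$x_k=\mathrm{prox}_{\gamma f}(z_k+u_k),\qquad z_{k+1}=Wx_k,\qquad u_{k+1}=u_k-(I-W)x_k.\tag{3}$$

We modify (3) with the help of several known ideas. Damping a randomized dual step appears in [15]. The parameters $\mu,\nu$ come from accelerated randomized linear solvers [13], and have an effective-resistance counterpart for gossip [14]. Error feedback for changing graphs is due to [16]. Querying an oracle at running averages appears in [17], and momentum of the kind used below underlies [9], [10], [12].

What we add is a way of combining these so that the acceleration never interacts with the changing matrices. The proximal step is taken at a running average, and an extrapolation of its output is communicated. By (2), the extrapolated pair obeys the same energy inequality as a monotone pair, up to telescoping terms. By (1), its ergodic average is the actual last proximal output.

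### B. Proposed Distributed Algorithm

The algorithm uses a switch $\varepsilon$ and a damping factor $\theta$. The analysis also uses a matrix $Q$ and the network constant $K$.

| Model | $\varepsilon$ | $\theta$ | $Q$ | $K$ |
|---|---|---|---|---|
| Assumption 1 | $0$ | $1/(2\nu)$ | $\bar L$ | $\sqrt{2\nu/\mu}$ |
| Assumption 2 | $1$ | $\delta^2/16$ | $P$ | $4/\delta$ |

In both cases $\theta\le1/2$, $Q\preceq P$ and $\theta Q\succeq K^{-2}P$. For a state $w=(z,u,e)$ and a message $v$, define the communication step

$$\mathcal T_k(w,v)=(W_kv,\ u-L_kq,\ \varepsilon W_kq),\qquad q=e+\theta v.$$

**Algorithm 1 (Fast D-FBBS).** Choose $\gamma>0$ and $x_0\in\mathbb R^{md}$, and set $w_1=\hat w_0=(x_0,0,0)$. For $k=1,2,\dots$ do the following.

1. *Exchange:*
$$c_k=\tfrac2{k+3}(w_k-\hat w_{k-1}),\qquad \hat w_k=\hat w_{k-1}+c_k,\qquad \tilde w_k=w_k-c_k.$$
2. *Proximal update:*
$$x_k=\mathrm{prox}_{\gamma f}(\hat z_k+\hat u_k),\qquad g_k=(\hat z_k+\hat u_k-x_k)/\gamma.$$
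3. *Communication:*
$$v_k=x_k+t_k(x_k-x_{k-1}),\qquad w_{k+1}=\mathcal T_k(\tilde w_k,v_k).$$

The output is $(x_k,g_k)$, and it satisfies $g_k\in\partial f(x_k)$.

*Remark 2.* Steps 1 and 2 are local. Under Assumption 1 all $e$-variables vanish, so an agent stores five vectors and sends one, whatever its degree. Under Assumption 2 it stores seven and sends two. There the component $Je_k$ may grow, but it does not affect the outputs. Setting $\hat w_k=\tilde w_k=w_k$, $v_k=x_k$, $\varepsilon=0$, $\theta=1$ and $W_k=W$ gives back (3).

### C. Some Basic Lemmas

Since $JL_k=0$, all $u$-variables stay in $\mathcal C^\perp$. On such states put $\pi(w)=u-Pe$ and define the Hilbertian seminorm

$$\|w\|_*^2=\|z\|^2+\theta^{-1}\big(\|\pi(w)\|_{Q^\dagger}^2+\|Pe\|^2\big).$$

It controls $z$, $u$ and $Pe$. By Cauchy–Schwarz, $\|z+u\|\le\sqrt2\,\|w\|_*$. We identify $(x^\star,y^\star)$ with $w^\star=(x^\star,y^\star,0)$. At each finite $k$ the iterates are bounded random variables, so all expectations below exist.

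**Lemma 1.** *Let $w=(z,u,e)$ and $v$ be $\mathcal F_k$-measurable, with $u\in\mathcal C^\perp$, and with $e=0$ under Assumption 1. For any $x^\star\in\mathcal C$ and $y^\star\in\mathcal C^\perp$,*

$$\mathbb E_k\|\mathcal T_k(w,v)-w^\star\|_*^2\le\|w-w^\star\|_*^2-\|z-x^\star\|^2+\|v-x^\star\|^2-2\langle u-y^\star,v-x^\star\rangle-B(w,v).$$

*Here $B(w,v)=\frac12\|v\|_{\bar L}^2$ under Assumption 1, and $B(w,v)=\frac\delta2(\|Pv\|^2+\|Pe\|^2)$ under Assumption 2.*

*Proof.* See Appendix A. ∎

In the next two lemmas and the proof of Theorem 4 we take $\gamma=1$. The general case follows on replacing $f,g_k,y^\star$ by $\gamma f,\gamma g_k,\gamma y^\star$.

Let $h_k=g_k+t_k(g_k-g_{k-1})$, with $h_1=g_1$. Step 1 gives $\tilde w_k=\hat w_k+t_k(\hat w_k-\hat w_{k-1})$. Together with $x_k+g_k=\hat z_k+\hat u_k$ and (1), this yields

$$v_k+h_k=\tilde z_k+\tilde u_k,\qquad x_k=\mathcal A_k[v],\qquad \hat w_k=\mathcal A_k[\tilde w].\tag{4}$$

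For $w^\star\in\mathcal S$, put $B_k=B(\tilde w_k,v_k)$, $\Delta_0=0$, and

$$\Delta_k=\langle g_k-y^\star,x_k-x^\star\rangle\ge0,\qquad V_k=\|w_k-w^\star\|_*^2+\|\hat w_{k-1}-w^\star\|_*^2+(k-1)\Delta_{k-1}.$$

**Lemma 2.** *For every $k\ge1$,*

$$\mathbb E_kV_{k+1}\le V_k-\Delta_k-(k+1)\|c_k\|_*^2-\|v_k-\tilde z_k\|^2-B_k.\tag{5}$$

*Proof.* By (4),

$$\|v_k-x^\star\|^2-\|\tilde z_k-x^\star\|^2=2\langle\tilde u_k-h_k,v_k-x^\star\rangle-\|v_k-\tilde z_k\|^2.$$

Lemma 1 therefore gives

$$\mathbb E_k\|w_{k+1}-w^\star\|_*^2\le\|\tilde w_k-w^\star\|_*^2-2\langle h_k-y^\star,v_k-x^\star\rangle-\|v_k-\tilde z_k\|^2-B_k.\tag{6}$$

Apply (2) to the form $\Phi(x,g)=\langle g,x\rangle$. Its last term is nonnegative by monotonicity, so

$$2\langle h_k-y^\star,v_k-x^\star\rangle\ge(k+1)\Delta_k-(k-1)\Delta_{k-1}.\tag{7}$$

Finally, since $w_k-\hat w_{k-1}=\frac{k+3}2c_k$, expanding the squares gives

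$$\|\tilde w_k-w^\star\|_*^2+\|\hat w_k-w^\star\|_*^2=\|w_k-w^\star\|_*^2+\|\hat w_{k-1}-w^\star\|_*^2-(k+1)\|c_k\|_*^2.$$

Combining this with (6) and (7) proves (5). ∎

Let $\xi_j=(L_j-\bar L)v_j$ under Assumption 1, and $\xi_j=0$ under Assumption 2. These are martingale differences in $\mathcal C^\perp$, and

$$\theta\,\mathbb E_j\|\xi_j\|_{Q^\dagger}^2\le B_j.\tag{8}$$

Put $N_j=w_j+\hat w_{j-1}-2w^\star$, and define

$$\Gamma_k=\frac2{k(k+1)}\sum_{j=1}^k(N_j-N_{k+1}),\qquad \Xi_k=\mathcal A_k[\xi].$$

**Lemma 3.** *For every $k\ge1$,*

$$\big(\|Jg_k\|^2+K^{-2}\|Px_k\|^2\big)^{1/2}\le\|\Gamma_k\|_*+\sqrt\theta\,\|\Xi_k\|_{Q^\dagger}.$$

*Proof.* The exchange preserves the sum of the two states, so $N_j-N_{j+1}=\tilde w_j-w_{j+1}$. Summation by parts shows that $\Gamma_k=\mathcal A_k[(\tilde w_j-w_{j+1})_j]$.

Let $\Gamma_k^z$ be its $z$-component. Since $Jz_{j+1}=Jv_j$ and $J\hat u_k=0$, (4) gives $J\Gamma_k^z=J(\hat z_k-x_k)=Jg_k$.

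In both models $\pi(\tilde w_j)-\pi(w_{j+1})=\theta(Qv_j+\xi_j)$; for Assumption 2 see (11). Hence $\pi(\Gamma_k)=\theta(Qx_k+\Xi_k)$, and

$$K^{-2}\|Px_k\|^2\le\theta\|x_k\|_Q^2=\theta^{-1}\|\pi(\Gamma_k)-\theta\Xi_k\|_{Q^\dagger}^2.$$

The triangle inequality finishes the proof. ∎

## V. Distributed Optimization over Stochastic and Time-Varying Networks

The main result treats both network models at once.

**Theorem 4.** *Suppose that Assumption 3 holds, together with Assumption 1 or Assumption 2. Run Algorithm 1 with any $\gamma>0$. For $(x^\star,y^\star)\in\mathcal S$, define*

$$D^2=\|x_0-x^\star\|^2+\gamma^2K^2\|y^\star\|^2,\qquad R_k^2=\|Px_k\|^2+\gamma^2K^2\|Jg_k\|^2.$$

*(a) For every $k\ge1$,*

$$\mathbb ER_k^2\le\frac{121K^2D^2}{(k+1)^2},\qquad \mathbb E|f(x_k)-f(x^\star)|\le\frac{13D^2}{\gamma k},\qquad \mathbb E\|x_{k+1}-x_k\|^2\le\frac{32D^2}{(k+4)^2}.$$

*(b) The sequence $(x_k,g_k)$ converges almost surely to a point of $\mathcal S$.*

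*(c) The quantities $k^2R_k^2$, $\ k|f(x_k)-f(x^\star)|$ and $k^2\|x_{k+1}-x_k\|^2$ tend to zero almost surely and in expectation.*

*Proof.* **Part (a).** Since $\theta^{-1}Q^\dagger\preceq K^2P$, we have $V_1\le2D^2$. By Lemma 2, $\mathbb EV_k\le2D^2$ and $\sum_k\mathbb EB_k\le2D^2$.

As $\|N_j\|_*^2\le2V_j$, Minkowski's inequality gives $(\mathbb E\|\Gamma_k\|_*^2)^{1/2}\le8D/(k+1)$. Orthogonality of the $\xi_j$ and (8) give $\theta\,\mathbb E\|\Xi_k\|_{Q^\dagger}^2\le8D^2/(k+1)^2$. The first bound now follows from Lemma 3, because $8+\sqrt8<11$.

The subgradient inequalities at $x^\star$ and $x_k$ give

$$\langle y^\star,Px_k\rangle\le f(x_k)-f(x^\star)\le\Delta_k+\langle y^\star,Px_k\rangle.$$

Since $k\Delta_k\le V_{k+1}$,

$$k|f(x_k)-f(x^\star)|\le V_{k+1}+k\|y^\star\|R_k.\tag{9}$$

With $\|y^\star\|\le D/K$, this proves the second bound. The third follows from nonexpansiveness of the proximal map:

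$$\|x_{k+1}-x_k\|^2\le2\|c_{k+1}\|_*^2\le\frac{16V_{k+1}}{(k+4)^2}.\tag{10}$$

**Part (b).** We now display the dependence of $V_k$ and $\Delta_k$ on $w^\star$. Choose $w^1,\dots,w^n\in\mathcal S$ whose affine hull contains $\mathcal S$. By (M1), there is an event of probability one on which each $V_k(w^i)$ converges and all terms subtracted in (5) are summable for each $w^i$. We work on this event.

Let $w^\star=\sum_i\lambda_iw^i\in\mathcal S$ with $\sum_i\lambda_i=1$. Because $\langle y^\star,x^\star\rangle=0$ throughout $\mathcal S$,

$$\Delta_k(w^\star)=\sum_i\lambda_i\Delta_k(w^i),\qquad V_k(w^\star)=\sum_i\lambda_iV_k(w^i)+\text{a constant independent of }k.$$

Thus $V_k(w^\star)$ converges for every $w^\star\in\mathcal S$ simultaneously.

Summability gives $Pv_k\to0$, $P\tilde e_k\to0$ and $v_k-\tilde z_k\to0$. Averaging with (4), we obtain

$$Px_k\to0,\qquad P\hat e_k\to0,\qquad \hat z_k-x_k=g_k-\hat u_k\to0.$$

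Next, put

$$\rho_k=\|w_k-\hat w_{k-1}\|_*^2+(k-1)\sum_i\Delta_{k-1}(w^i).$$

Summability also gives $\sum_k\rho_k/k<\infty$, so $\rho_k\to0$ along a subsequence. Since $V_k(w^1)$ is bounded, we may assume that along it $(\hat z_{k-1},\hat u_{k-1})$ tends to a limit $(x^\infty,y^\infty)$. Then $(x_{k-1},g_{k-1})$ has the same limit. The graph of $\partial f$ is closed, $Px^\infty=0$ and $Jy^\infty=0$, so $w^\infty=(x^\infty,y^\infty,0)$ belongs to $\mathcal S$.

Along the subsequence, all three terms of $V_k(w^\infty)$ tend to zero. Since $V_k(w^\infty)$ converges, the whole sequence tends to zero. Hence $(\hat z_k,\hat u_k)$, and with it $(x_k,g_k)$, converges to $(x^\infty,y^\infty)$.

**Part (c), almost surely.** We have just shown that $N_j\to2(w^\infty-w^\star)$ in the seminorm. Therefore $(k+1)\|\Gamma_k\|_*\to0$. By (8), the martingale $M_k=\sum_{j\le k}\xi_j$, with $M_0=0$, is bounded in $L^2$. By (M2),

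$$(k+1)\Xi_k=\frac2k\sum_{j=0}^{k-1}(M_k-M_j)\to0.$$

Lemma 3 gives $kR_k\to0$. The other two limits follow from (9) and (10), applied pathwise with $w^\infty$ in place of $w^\star$.

**Part (c), in expectation.** Fix $w^\star$ again, and let $C$ denote deterministic constants independent of $k$. The same formulas bound all three quantities by

$$C\Big(1+\sup_jV_j+\sup_j\|M_j\|^2\Big).$$

By (M2) and dominated convergence, it suffices to prove $\mathbb E\sup_jV_j<\infty$.

Let $\zeta_k=w_{k+1}-\mathbb E_kw_{k+1}$. The matrix $W_k-\mathbb E_kW_k$ is bounded and vanishes on $\mathcal C$, so

$$\|\zeta_k\|_*^2\le C(\|Pv_k\|^2+\|P\tilde e_k\|^2)\le CB_k.$$

Only the first term of $V_{k+1}$ depends on $W_k$. Thus

$$\eta_k:=V_{k+1}-\mathbb E_kV_{k+1}=2\langle\zeta_k,\mathbb E_kw_{k+1}-w^\star\rangle_*+\|\zeta_k\|_*^2-\mathbb E_k\|\zeta_k\|_*^2.$$

By (5), both $B_k$ and $\|\mathbb E_kw_{k+1}-w^\star\|_*^2$ are at most $V_k$. It follows that $|\eta_k|\le C\sqrt{B_kV_k}$. Also $V_{l+1}\le V_1+\sum_{k\le l}\eta_k$.

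Let $\sigma_l=\mathbb E\max_{k\le l+1}V_k$, which is finite. By (M3) and Cauchy–Schwarz,

$$\sigma_l\le V_1+C\sigma_l^{1/2}\Big(\sum_k\mathbb EB_k\Big)^{1/2}\le V_1+C\sqrt{\sigma_lV_1}.$$

So $\sigma_l$ is bounded, and monotone convergence completes the proof. ∎

*Remark 3.* Since $\bar L\preceq P$, the residual $\|x_{k+1}-x_k\|^2+\|x_k\|_{\bar L}^2$ of the type used in [1] is $o(1/k^2)$ at the last iterate. Fixed networks are the case $\nu=1$. With $\gamma=\tau/K$ for a fixed $\tau>0$, the definitions of $D$ and $R_k$ do not involve the network. Then $O(KD/\epsilon)$ rounds suffice for $\mathbb ER_k^2\le\epsilon^2$.

Two variations follow from the same lemmas. The first replaces part of the proximal step by a gradient step. It carries the residual order of [11] over to stochastic networks.

**Proposition 5.** *Let Assumptions 1 and 3 hold, with $f_i=r_i+s_i$. Suppose $r_i$ is proper, closed and convex, $s_i$ is convex with $L_f$-Lipschitz gradient, and $\gamma L_f\le1$. Define $r$ and $s$ in the same way as $f$. In Step 2 use*

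$$x_k=\mathrm{prox}_{\gamma r}\big(\hat z_k+\hat u_k-\gamma\nabla s(\hat z_k)\big),$$

*keeping the formula for $g_k$. Then $g_k'=g_k+\nabla s(x_k)-\nabla s(\hat z_k)$ belongs to $\partial f(x_k)$. The pair $(x_k,g_k')$ converges almost surely to a point of $\mathcal S$, and $\mathbb E(\|Px_k\|^2+\|Jg_k'\|^2)=o(1/k^2)$.*

*Proof.* See Appendix B. ∎

The second variation shows what can be had under the strong convexity assumed in [1]. Its decreasing steps follow the idea of [19].

**Proposition 6.** *Under the hypotheses of Theorem 4, let each $f_i$ be $\alpha$-strongly convex. Put $a_k=\alpha k/2$, start from $(z_1,y_1,e_1)=(x_0,0,0)$, and iterate*

$$x_k=\mathrm{prox}_{f/a_k}(z_k+y_k/a_k),\qquad q_k=e_k+\theta a_kx_k,$$

$$(z_{k+1},y_{k+1},e_{k+1})=(W_kx_k,\ y_k-L_kq_k,\ \varepsilon W_kq_k).$$

*Then*

$$\mathbb E\|z_k-x^\star\|^2\le\frac{\|x_0-x^\star\|^2+4K^2\|y^\star\|^2/\alpha^2}{k^2}.$$

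*Proof.* See Appendix C. ∎

## VI. A Matching Lower Bound

In a *span-based proximal method*, agent $i$ keeps a subspace of $\mathbb R^d$, initially $\{0\}$. Between rounds it may, finitely many times, add $\mathrm{prox}_{\lambda f_i}(a)$ for any $a$ in its subspace and any $\lambda>0$. In each round it may add the subspaces of its current neighbors. Its output lies in its subspace and in $\mathrm{dom}f_i$. Decisions may not depend on future links. Algorithm 1 with $x_0=0$ is such a method.

The following construction adapts the chain arguments of [3], [18] to failing links.

**Theorem 7.** *Let $\mu>0$ and $\nu\ge1$ satisfy $\mu\nu\le1/9$, and let $k\ge\sqrt{\nu/\mu}$. There are a network satisfying Assumption 1 with these parameters, and costs satisfying Assumption 3 with $y^\star=0$, such that the output $x$ of every span-based proximal method after $k$ rounds obeys*

$$\mathbb E\|Px\|^2\ge\frac{\nu}{\mu}\cdot\frac{\|x^\star\|^2}{1728\,k^2}.$$

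*Proof.* **The network.** Put $p=1/\nu$, $n=\lfloor1/(3\sqrt{\mu\nu})\rfloor\ge1$ and $m=3n$. The agents lie on a path whose links are active independently with probability $p$ in each round. Let $L_j$ be one quarter of the Laplacian of the graph active in round $j$.

The smallest positive eigenvalue of $\bar L$ is $p\sin^2(\pi/2m)\ge p/m^2\ge\mu$. Moreover $L_j\preceq\bar L/p$, so Assumption 1 holds by Remark 1.

**The costs.** Put $d=\lfloor2pk/(n+1)\rfloor+2$. Since

$$\tfrac13\sqrt{\nu/\mu}\le\frac{n+1}p\le\sqrt{\nu/\mu}\le k,$$

we have $d\le4pk/(n+1)\le12k\sqrt{\mu/\nu}$. Define two affine subspaces of $\mathbb R^d$:

$$X=\{a:\ a(1)=1,\ a(j)=a(j+1)\text{ for even }j<d\},$$

$$Y=\{b:\ b(j)=b(j+1)\text{ for odd }j<d\}.$$

The first $n$ agents have the indicator function of $X$ as their cost, and the last $n$ have that of $Y$. The others have zero cost. The unique primal solution has all entries equal to one, so $\|x^\star\|^2=3nd$, and $y^\star=0$ is a dual solution.

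**The spread of information.** The *level* of an agent is the largest index of a coordinate that is not identically zero on its subspace, or $0$ if there is none. Projection onto $X$ can raise a level only from an even $j$ to $j+1$. Projection onto $Y$ can raise it only from an odd $j$ to $j+1$.

Hence a new maximal level $j\ge1$ first appears in one end block. Before level $j+1$ can appear, level $j$ must cross, in order, the $n+1$ links that separate the two end blocks.

In each round, mark the next link that must be crossed, or an arbitrary fixed link if no crossing is pending. The marked link is determined by the past. So the number $Z$ of the first $k$ rounds in which it is active has mean $pk$, and the maximal level is at most $1+Z/(n+1)$.

By Markov's inequality, $Z\le2pk$ with probability at least $1/2$. On that event, every output has last coordinate zero.

**The disagreement.** Let $a\in X$ and $b\in Y$ have last coordinate zero. Set $\beta_j=a(j)$ for odd $j$ and $\beta_j=b(j)$ for even $j$. Then $\beta_1=1$, $\beta_d=0$, and $|\beta_{j+1}-\beta_j|=|a(j)-b(j)|$. By Cauchy–Schwarz, $\|a-b\|^2\ge1/d$.

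Pairing agent $i$ with agent $2n+i$ for $i\le n$ gives $\|Px\|^2\ge n/(2d)$ on the event above. Therefore

$$\mathbb E\|Px\|^2\ge\frac n{4d}=\frac{\|x^\star\|^2}{12d^2},$$

and the bound on $d$ finishes the proof. ∎

*Remark 4.* On this instance $D=\|x^\star\|$, so the residual bound of Theorem 4(a) is optimal up to an absolute constant under Assumption 1.

The same holds under Assumption 2. For $\delta\le1/9$, take $\mu=\delta$ and $\nu=1/(9\delta)$. The network above satisfies $\mathbb E[W_j^TPW_j]\preceq P-\bar L\preceq(1-\delta)P$, and $\nu/\mu=1/(9\delta^2)$.

The instance depends on $k$, so there is no conflict with Theorem 4(c).

## VII. Application to Sensor Networks with Link Failures

Consider a connected graph whose weighted Laplacian has its positive eigenvalues in $[1/\chi,1]$. Suppose that rounds are i.i.d. and that each link works with probability at least $p$. Failures within a round may be arbitrarily correlated. By Remark 1, we may take $\mu=p/\chi$ and $\nu=1/p$, so

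$$K=\sqrt{2\chi}/p.$$

Treating the same network as arbitrarily time-varying, with $\delta=\mu$, gives a factor of order $\chi/p$. Thus the square-root dependence on $\chi$ known for fixed graphs survives random failures.

To compare with [3], [4], suppose that each $f_i$ is $M$-Lipschitz and that $F$ has a minimizer of norm at most $R$. Take $x_0=0$ and $\gamma=R/(KM)$, so that $D^2\le2mR^2$. The Lipschitz property gives $\frac1m\sum_iF(x_{i,k})\le f(x_k)+2M\sqrt m\,\|Px_k\|$. By Theorem 4(a), in either network model,

$$\frac1m\sum_{i=1}^m\mathbb E\,\frac{F(x_{i,k})-\min F}{m}\le\frac{58\,KMR}{k}.$$

This has the order of [3] on fixed networks and of [4] on time-varying ones. Under link failures it gives $O(\sqrt\chi\,MR/(p\epsilon))$ rounds.

## VIII. Conclusion

Fast D-FBBS solves general convex problems over stochastic and time-varying networks with last-iterate squared KKT residual $o(1/k^2)$. Its worst-case residual bound is optimal in both the number of rounds and the network parameters. The result includes fixed networks, which answers the question raised in [1].

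The method needs a common iteration counter and a known upper bound on $\nu$, or lower bound on $\delta$. The theorem of [1] needs a strong convexity modulus instead. Removing these requirements while keeping the optimal constant remains open.

## Appendix

### A. Proof of Lemma 1

Write $(z^+,u^+,e^+)=\mathcal T_k(w,v)$. Note that $\langle u-y^\star,Pv\rangle=\langle u-y^\star,v-x^\star\rangle$.

*Under Assumption 1.* Since $L_kx^\star=0$ and $L_k^2\preceq L_k$,

$$\mathbb E_k\|z^+-x^\star\|^2\le\|v-x^\star\|^2-\|v\|_{\bar L}^2.$$

Since $u^+=u-\theta L_kv$ and $\bar L^\dagger\bar L=P$,

$$\theta^{-1}\mathbb E_k\|u^+-y^\star\|_{\bar L^\dagger}^2\le\theta^{-1}\|u-y^\star\|_{\bar L^\dagger}^2-2\langle u-y^\star,Pv\rangle+\theta\nu\|v\|_{\bar L}^2.$$

Adding the two inequalities and using $\theta\nu=1/2$ proves the claim.

*Under Assumption 2.* First,

$$\mathbb E_k\|z^+-x^\star\|^2\le\|v-x^\star\|^2-\delta\|Pv\|^2.$$

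Next, $L_k=P-PW_k$, so

$$u^+-Pe^+=u-Pq=\pi(w)-\theta Pv.\tag{11}$$

Consequently,

$$\theta^{-1}\|u^+-Pe^+-y^\star\|^2=\theta^{-1}\|\pi(w)-y^\star\|^2-2\langle u-y^\star,Pv\rangle+2\langle Pe,Pv\rangle+\theta\|Pv\|^2.$$

Here $2\langle Pe,Pv\rangle\le\frac4\delta\|Pe\|^2+\frac\delta4\|Pv\|^2$ and $\theta\le\delta/16$. Finally, Young's inequality and $\theta=\delta^2/16$ give

$$\begin{aligned}\theta^{-1}\mathbb E_k\|Pe^+\|^2&\le\frac{1-\delta}\theta\Big[\big(1+\tfrac\delta2\big)\|Pe\|^2+\big(1+\tfrac2\delta\big)\theta^2\|Pv\|^2\Big]\\&\le\theta^{-1}\|Pe\|^2-\frac8\delta\|Pe\|^2+\frac\delta8\|Pv\|^2.\end{aligned}$$

On adding the three estimates, the remaining terms are at most $-\frac4\delta\|Pe\|^2-\frac{9\delta}{16}\|Pv\|^2\le-B(w,v)$. ∎

### B. Proof of Proposition 5

Take $\gamma=1$, so that $\nabla s$ is $1$-cocoercive [20]. We have $g_k-\nabla s(\hat z_k)\in\partial r(x_k)$, whence $g_k'\in\partial f(x_k)$.

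Put $n_k=\hat z_k-x_k$ and $\Phi(x,g,n)=\langle g,x\rangle+\frac14\|n\|^2$. Consider two triples, each of the form $(x_k,g_k,n_k)$ or $(x^\star,y^\star,0)$. Let $(x,g,n)$ be their difference, and let $b$ be the difference of the corresponding gradients $\nabla s(\hat z_k)$ or $\nabla s(x^\star)$. Monotonicity of $\partial r$ and cocoercivity give

$$\langle g,x\rangle\ge\langle b,x+n\rangle-\langle b,n\rangle\ge\|b\|^2-\langle b,n\rangle\ge-\tfrac14\|n\|^2.$$

So $\Phi$ is nonnegative on all such differences.

Redefine $\Delta_k=\Phi(x_k-x^\star,g_k-y^\star,n_k)\ge0$. The extrapolation of $n_k$ is $\tilde z_k-v_k$. By (2), inequality (7) holds with $\frac12\|v_k-\tilde z_k\|^2$ added to its left side. Hence (5) holds with the term $\|v_k-\tilde z_k\|^2$ halved. Lemma 3 is unchanged.

The new $\Delta_k$ is still affine in $w^\star$ on $\mathcal S$, and $\|g_k'-g_k\|\le\|n_k\|$. The proof of Theorem 4(b) therefore applies, with closedness of the graph used for $(x_k,g_k')$. The proof of part (c) then shows that $\mathbb E\|\Gamma_k\|_*^2$, $\mathbb E\|\Xi_k\|^2$ and $\mathbb ER_k^2$ are $o(1/k^2)$.

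Finally, $z_{j+1}=v_j-\bar Lv_j-\xi_j$, so averaging gives $n_k=\Gamma_k^z-\bar Lx_k-\Xi_k$. Thus $\mathbb E\|n_k\|^2=o(1/k^2)$. Since $\|Jg_k'\|\le\|Jg_k\|+\|n_k\|$, the claim follows. ∎

### C. Proof of Proposition 6

Let $U_k=\|(0,y_k-y^\star,e_k)\|_*^2$. Apply Lemma 1 with $w=(a_kz_k,y_k,e_k)$, $v=a_kx_k$, and $a_kx^\star$ in place of $x^\star$:

$$\mathbb E_k\big[a_k^2\|z_{k+1}-x^\star\|^2+U_{k+1}\big]\le U_k+a_k^2\|x_k-x^\star\|^2-2a_k\langle y_k-y^\star,x_k-x^\star\rangle.$$

We have $y_k+a_k(z_k-x_k)\in\partial f(x_k)$. By strong monotonicity, the right side is at most

$$U_k+a_k^2\|z_k-x^\star\|^2-2\alpha a_k\|x_k-x^\star\|^2.$$

Now $\|z_{k+1}-x^\star\|\le\|x_k-x^\star\|$ and $a_{k+1}^2\le a_k^2+2\alpha a_k$. Hence $\mathbb E[a_k^2\|z_k-x^\star\|^2+U_k]$ is nonincreasing. Its initial value is at most $\frac{\alpha^2}4\|x_0-x^\star\|^2+K^2\|y^\star\|^2$. Dividing by $a_k^2$ proves the claim. ∎
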